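\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Short constructions of words with few values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Kassabov and Nikolov on words with small image in alternating and special linear groups. The words are taken from a minimal subgroup, or from a Sylow subgroup, of the finite group of word maps.
\end{abstract}

For a word $w$ in the free group $F_2$ on $x,y$ and a group $G$, put
$G_w=\{w(g,h)^{\pm1} \mid g,h\in G\}$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$; longer commutators are left normed. Background on word values can be found in \cite{HN} and \cite{Segal}.

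Larsen, Shalev and Tiep \cite{LST} proved that a fixed nontrivial word has width at most two in all large enough nonabelian finite simple groups. Kassabov and Nikolov \cite{KN} showed that no bound survives when the word is allowed to depend on the group.

\begin{theorem}\label{nobound}
Given $k\geq 1$, one can find a finite simple group $G$ and a word $w\in F_2$ with $G_w\neq\{1\}$ and $(G_w)^k\neq G$.
\end{theorem}

Behind this lie their two more precise results, which we prove in the following form.

\begin{theorem}\label{alt}
Let $n\geq 7$. For some $w\in F_2$, the nontrivial elements of $\Alt(n)_w$ are exactly the $3$-cycles.
\end{theorem}

\begin{theorem}\label{SL}
Let $n\geq 2$ and let $q$ be a prime power. For some $w\in F_2$, the nontrivial elements of $\SL_n(q)_w$ are exactly the transvections, and $\GL_n(q)_w=\SL_n(q)_w$.
\end{theorem}

The proofs in \cite{KN} use primes in short intervals, Zsigmondy's theorem and separate arguments for small cases. They need a third variable for $\Alt(13)$ and leave out $\SL_4(2)$, which Levy \cite{Levy1} later settled. Guralnick and Tiep \cite[\S3]{GT} showed that power words already have unbounded width, and they obtained the transvections for certain special $n$ and $q$ (see the introduction of \cite{Lub}).

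The closest work to this note is Lubotzky's theorem \cite{Lub} that every $\Aut(G)$-invariant subset of a finite simple group $G$ containing $1$ is the image of a word. Levy \cite{Levy2} extended it to certain almost simple and quasisimple groups; see also \cite{CH}. These results are more general than ours. Their proofs split a power of the simple group, or of its cover, off the group of word maps, using the structure of subdirect products and a comparison of composition factors. To reach Theorem~\ref{SL} that way one also needs to know that $\SL_n(q)$ is quasisimple and $2$-generated, and how its automorphisms act on transvections.

What is new here is the proofs, which need no information about the structure of the group of word maps. For Theorem~\ref{SL} we use only Sylow's theorem and one identity for triangular matrices, and all $n$ and $q$ are treated together. For Theorem~\ref{alt} we use only that $\Alt(n)$ is simple and $2$-generated, and the order of a centralizer. As in \cite{Lub}, and unlike in \cite{KN}, the words for these two theorems are not written down explicitly.

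For a finite group $G$, let $W(G)$ be the set of maps $G\times G\to G$ induced by words. This is a \emph{finite} group under pointwise multiplication, and we do not distinguish a word from its map. Each pair $(g,h)$ gives an \emph{evaluation}
\[
W(G)\to G,\qquad w\mapsto w(g,h),
\]
which is a homomorphism with image $\langle g,h\rangle$. The set of values of any word contains $1$ and is invariant under $\Aut(G)$.

In both proofs we choose a small subgroup $P\leq W(G)$ on which one chosen evaluation still has its full image. The smallness of $P$ then controls all other evaluations. This device is borrowed from profinite group theory, where it is used to construct Frattini covers \cite[Chapter 22]{FJ} and to show that free pro-$p$ groups are projective \cite[Chapter 7]{RZ}. We have not seen it applied to the present problem.

Theorem~\ref{nobound} follows from Theorem~\ref{alt}, since a product of $k$ $3$-cycles moves at most $3k$ points. It also has a direct proof with an explicit word. This keeps just one idea from \cite{KN}: a commutator that vanishes unless $x$ has a long cycle of prime length.

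\begin{proof}[Proof of Theorem~\ref{nobound}]
Take a prime $p>6k$ and put
\[
G=\Alt(p+3),\qquad m=(p+3)!/p,\qquad w=[x^p,(x^m)^y].
\]
If $w(g,h)\neq1$ then $g^m\neq 1$, so $p$ divides the order of $g$. Thus $g$ has a cycle of length $p$, and $g^p$ moves at most $3$ points. Hence $w(g,h)$ moves at most $6$ points, and no $p$-cycle lies in $(G_w)^k$.

Now let $g$ be a $p$-cycle times a disjoint $3$-cycle. Then $g^p\neq1$ and $g^m\neq1$. Since $G$ is nonabelian and simple, the conjugates of $g^m$ generate $G$, and one of them fails to commute with $g^p$. So $G_w\neq\{1\}$.
\end{proof}

\section{Proof of Theorem~\ref{alt}}

The next lemma is the case of a single orbit in Lubotzky's theorem, with a different proof.

\begin{lemma}\label{minimal}
Let $G=\langle a,b\rangle$ be a finite simple group and let $t\in G$. Then the values of some $w\in F_2$ on $G$ are exactly $1$ and the images of $t$ under $\Aut(G)$.
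\end{lemma}

\begin{proof}
Let $\varphi$ be evaluation at $(a,b)$. Choose a subgroup $P\leq W(G)$ minimal subject to $\varphi(P)=G$, and choose $w\in P$ with $\varphi(w)=t$. Then $1$ and all the images of $t$ are values of $w$.

Let $\psi$ be any evaluation and put $K=P\cap\ker\psi$. The subgroup $\varphi(K)$ is normal in $G$, so it is $G$ or $1$. If $\varphi(K)=G$, then $K=P$ by minimality, and $\psi(w)=1$. If $\varphi(K)=1$, then
\[
\psi(z)\mapsto\varphi(z)\qquad(z\in P)
\]
is a well defined homomorphism from the subgroup $\psi(P)$ of $G$ onto $G$. As $G$ is finite, it is an automorphism of $G$, and it sends $\psi(w)$ to $t$.
\end{proof}

The simple group $\Alt(n)$ is generated by $(1\,2\,3)$ together with $(1\,2\,\ldots\,n)$ if $n$ is odd, or with $(2\,3\,\ldots\,n)$ if $n$ is even. Apply Lemma~\ref{minimal} with $t=(1\,2\,3)$. For $n\geq7$ the $\Aut(\Alt(n))$-orbit of $t$ is the set of $3$-cycles, which is closed under inversion, so Theorem~\ref{alt} follows.

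The fact about the orbit is classical, and we recall its proof. All $3$-cycles are conjugate in $\Sym(n)$. An element of order $3$ is a product of $j\geq1$ disjoint $3$-cycles. Its centralizer in $\Sym(n)$ has order $c_j=3^j j!\,(n-3j)!$ and contains an odd permutation, so its centralizer in $\Alt(n)$ has order $c_j/2$. For $n\geq7$ we have
\[
\frac{c_1}{c_2}=\frac{(n-3)(n-4)(n-5)}{6}>1,\qquad
\frac{c_1}{c_j}\geq\frac{(3j-3)!}{3^{j-1}j!}>1\quad(j\geq3).
\]
Hence automorphisms send $3$-cycles to $3$-cycles. \qed

\begin{remark}
One can also arrange that $\Sym(n)_w=\Alt(n)_w$. Choose $P$ inside $W(\Sym(n))$, with $\varphi$ still the evaluation at a generating pair of $\Alt(n)$. Since $[P,P]$ also maps onto $\Alt(n)$, minimality gives $P=[P,P]$. So every evaluation sends $P$ into $\Alt(n)$, and the rest of the proof is unchanged.
\end{remark}

\section{Proof of Theorem~\ref{SL}}

We first find two words which turn every pair of elements into a pair generating a $p$-group.

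\begin{lemma}\label{sylow}
Let $G$ be a finite group and suppose that $a,b\in G$ generate a $p$-group. Then there are $u,v\in F_2$ such that $u(a,b)=a$, $v(a,b)=b$, and $\langle u(g,h),v(g,h)\rangle$ is a $p$-group for all $g,h\in G$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $W(G)$. Evaluation at $(a,b)$ maps $P$ onto a Sylow $p$-subgroup of $\langle a,b\rangle$, which is all of $\langle a,b\rangle$. Take $u,v\in P$ mapping to $a,b$. Every evaluation sends $P$ to a $p$-group.
\end{proof}

Let $p$ be the characteristic of $\F_q$ and let $e_{ij}$ be the matrix units. Let $J$ be the algebra of strictly upper triangular $n\times n$ matrices, so that $J^{n-1}=\F_q e_{1n}$ and $U=1+J$ is a Sylow $p$-subgroup of $\GL_n(q)$. For $g,h\in U$ we have
\begin{equation}\label{comm}
[g,h]=1+g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr).
\end{equation}
Apply Lemma~\ref{sylow} in $\GL_n(q)$ to
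\[
a=1+e_{12},\qquad b=1+e_{12}+e_{23}+\dots+e_{n-1,n},
\]
and define
\[
w=[u,\underbrace{v,\ldots,v}_{n-2}],
\]
which means $w=u$ when $n=2$.

Let $g,h\in\GL_n(q)$. By Sylow's theorem, after conjugating the pair $(g,h)$ we may assume that $u(g,h)$ and $v(g,h)$ lie in $U$. By \eqref{comm}, the commutator of an element of $1+J^i$ with an element of $U$ lies in $1+J^{i+1}$. Therefore $w(g,h)\in 1+\F_q e_{1n}$. So every value of $w$ on $\GL_n(q)$ is $1$ or a transvection.

On the other hand, left multiplication by an element of $U$ fixes each $e_{1j}$, so \eqref{comm} gives $[1+e_{1j},b]=1+e_{1,j+1}$ for $2\leq j<n$. Hence
\[
w(a,b)=[a,b,\ldots,b]=1+e_{1n}
\]
is a transvection, and $a,b\in\SL_n(q)$. The transvections form a single conjugacy class of $\GL_n(q)$, closed under inversion, and $\SL_n(q)_w$ is invariant under conjugation by $\GL_n(q)$. So $\SL_n(q)_w$ contains every transvection. This proves Theorem~\ref{SL}. \qed

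\begin{remark}
In place of the missing case $\SL_4(2)$, the theorem in \cite{KN} records that the nontrivial values of $x^{210}$ on this group are the matrices with Jordan form $J_2(1)\oplus\Id_2$ or $J_2(1)\oplus J_2(1)$. This is quickly checked. The semisimple part of $g\in\SL_4(2)=\GL_4(2)$ has order dividing $\operatorname{lcm}(1,3,7,15)=105$, and the unipotent part has order dividing $4$. So $g^{210}$ has square $1$, and it is trivial or has one of the two forms. These forms occur for $g=J_3(1)\oplus\Id_1$ and $g=J_4(1)$, where $g^{210}=g^2$.
\end{remark}

\begin{remark}
The argument is not special to linear groups. Let $G$ be any $2$-generated finite group whose Sylow $p$-subgroup $U$ has nilpotency class $c\geq1$, and let $P$ be a Sylow $p$-subgroup of $W(G)$. Every evaluation sends the term $\gamma_c(P)$ of the lower central series into a conjugate of $\gamma_c(U)$, and evaluation at a generating pair sends it onto one. So some word which is not a law of $G$ takes all its values in conjugates of $\gamma_c(U)$.
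\end{remark}

\begin{thebibliography}{99}

\bibitem{CH} W. Cocke and M.-C. Ho, \emph{Word maps in finite simple groups}, arXiv:1901.00836.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, \emph{Effective results on the Waring problem for finite simple groups}, arXiv:1302.0333.

\bibitem{KN} M. Kassabov and N. Nikolov, \emph{Words with few values in finite simple groups}, arXiv:1112.5484.

\bibitem{LST} M. Larsen, A. Shalev and P. H. Tiep, \emph{The Waring problem for finite simple groups}, Ann. of Math. (2) \textbf{174} (2011), 1885--1950.

\bibitem{Levy1} M. Levy, \emph{Word maps with small image in simple groups}, arXiv:1206.1206.

\bibitem{Levy2} M. Levy, \emph{Images of word maps in almost simple groups and quasisimple groups}, arXiv:1301.7188.

\bibitem{Lub} A. Lubotzky, \emph{Images of word maps in finite simple groups}, Glasg. Math. J. \textbf{56} (2014), 465--469; arXiv:1211.6575.

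\bibitem{HN} H. Neumann, \emph{Varieties of Groups}, Springer, 1967.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{Segal} D. Segal, \emph{Words: Notes on Verbal Width in Groups}, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
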